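\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
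\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Monomial deformations of Fermat hypersurfaces]{The generalised Hodge conjecture up to a quadratic loss for monomial deformations of Fermat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a very general member of a deformation of a Fermat hypersurface by $k$ monomials which together involve all the variables, for instance a Dwork hypersurface. We show that every sub-Hodge structure of level $w$ of its middle cohomology comes, through algebraic correspondences, from varieties of dimension $O_\varepsilon((w+k)^{2+\varepsilon})$. This bound depends neither on the degree nor on the dimension of $X$, and it carries over to the factors of the zeta function. The generalised Hodge conjecture predicts the bound $w$; we obtain it for the Dwork family of degree $7$, using the simple group of order $168$. The proofs combine Gauss sum identities for motives with a bound on the number of cosets needed to write an integer-valued function on $\Q/\Z$.
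\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge3$, $d\ge2$ and $k\ge1$. Let $x^{b_1},\dots,x^{b_k}$ be distinct monomials of degree $d$ in $x_1,\dots,x_n$, none of them a power of one variable, such that every variable occurs in at least one of them. We study the smooth members of the family
\[
X_\psi\colon\quad x_1^d+\dots+x_n^d+\psi_1x^{b_1}+\dots+\psi_kx^{b_k}=0
\]
in $\PP^{n-1}$. The Dwork family is the case $d=n$, $k=1$, $x^{b_1}=x_1\cdots x_n$.

The group $\Gamma=\{\zeta\in\mu_d^n\mid \zeta^{b_j}=1\text{ for all }j\}/\mu_d$ acts on $X_\psi$ and splits its primitive cohomology into eigenspaces $V_s$. Over a finite field containing $\mu_d$, this splitting factorises the zeta function. Wan \cite[\S7]{Wan} asked for explicit varieties accounting for the factors in the Dwork case. Candelas, de la Ossa and Rodriguez Villegas \cite{CORV} had found two curves for $n=5$. For every prime $n\ge5$, Goutet \cite{Goutet} found varieties of hypergeometric type of dimension $\le n-4$ accounting for all the factors except that of the mirror. He compares numbers of points, and observes that this provides no geometric relation between the varieties. The factors are also studied in \cite{Katz,Kloosterman}.

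Hodge theory tells us what the best answer should be. Say that a subspace of $H^{n-2}(X_\psi,\C)$ \emph{comes from dimension $\le D$} if it lies in the sum of the images of the maps $H^*(Y)\to H^*(X_\psi)$ induced by algebraic cycles on $Y\times X_\psi$, with $Y$ smooth projective of dimension $\le D$. By hard Lefschetz on $Y$, such a subspace is supported in codimension $\ge(n-2-D)/2$. The \emph{level} of a Hodge structure is the largest $|p-q|$ with $h^{p,q}\ne0$. The generalised Hodge conjecture \cite{Grothendieck} predicts that a rational sub-Hodge structure of level $w$ comes from dimension $\le w$. For hypergeometric motives this is the dimension reduction problem of Roberts and Rodriguez Villegas \cite[\S7]{RRV}.

The closest earlier results are the following. Terasoma \cite{Terasoma} constructed correspondences realising the multiplication and cancellation relations between hypergeometric sheaves; Otsubo and Yamazaki \cite{OY} treat Gauss and Jacobi sums as Chow motives. One-parameter hypergeometric motives \emph{with coefficients in $\Q$} have models whose dimension is governed by the number of factorials in a factorial ratio \cite{BCM,AG}. Bell and Bober \cite{BB} bound this number by $O(h^2\log^2h)$ when the associated step function is bounded by $h$; see also \cite{Sound}. The $V_s$, however, have cyclotomic coefficients. Finally, the recent preprint \cite{OpenAI} proves the generalised Hodge conjecture for CM abelian varieties. It concerns the undeformed Fermat case, and we do not use it.

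Write $w(s)$ for the level of the rational Hodge structure spanned by the Galois conjugates of $V_s$. Our main result is as follows.

\begin{theoremA}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$, independent of $n$, $d$, $k$ and the monomials, with the following properties.
\begin{itemize}
\item[(a)] For $\psi$ in a dense Zariski open set, every non-zero $V_s$ comes from dimension $\le C_\varepsilon(w(s)+k)^{2+\varepsilon}$.
\item[(b)] For very general $\psi$, every sub-Hodge structure of level $w$ of $H^{n-2}(X_\psi,\Q)$ comes from dimension $\le C_\varepsilon(w+k)^{2+\varepsilon}$.
\end{itemize}
\end{theoremA}

The cycles in (a) spread out over a finitely generated ring. Over each of its finite residue fields $\mathbb F_q$, the reciprocal roots of the factor attached to $V_s$ are therefore, up to powers of $q$, Frobenius eigenvalues of varieties of the stated dimension.

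For the main example of \cite{Goutet} we reach the predicted bound.

\begin{theoremB}
The generalised Hodge conjecture holds for the very general Dwork hypersurface of degree $7$ in $\PP^6$.
\end{theoremB}

Here one of the seven threefolds of \cite[\S6]{Goutet} has to be replaced by a curve. We build that curve from a Galois cover of the line with group $\mathrm{PSL}_2(\mathbb F_7)$.

In \S\ref{sec:gauss} we lift the Gauss sum formulas to a Grothendieck ring of motives, and show how an identity in this ring produces algebraic cycles. In \S\ref{sec:hyp} we compute the classes of toric hypersurfaces and of Galois covers, and in \S\ref{sec:X} the class of $V_s$, which is a product of Gauss sums. In \S\ref{sec:link} we prove that such a product can be shortened when the level is small, and deduce Theorem~A. The examples of \S\ref{sec:ex} include the proof of Theorem~B.

Theorem A falls short of the full conjecture. It says nothing once $w+k$ exceeds roughly $\sqrt n$, and Example~\ref{ex:prime} shows that the exponent $2$ is the limit of our shortening procedure.

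\section{Gauss sum formulas for motives}\label{sec:gauss}

From now on $l=n+k$, and $m_1,\dots,m_l\in\Z^n$ are the exponents of $x_1^d,\dots,x_n^d,x^{b_1},\dots,x^{b_k}$. Let $T$ be the cokernel of $\Gm^n\to\Gm^l$, $x\mapsto(x^{m_j})_j$. It is a torus of dimension $k$ over $\Qb$. We write $y^A$ for the value at $y$ of a cocharacter $A$ of $T$.

Let $\DM(S)$ be the category of constructible motives over $S$ with coefficients in $\Qb$ \cite{CD}. We use the six operations, base change, localisation, homotopy invariance, and the isomorphism $\one\simeq(q_*\one)^{\mathfrak G}$ for a quotient $q$ by a finite group $\mathfrak G$. Local systems with finite monodromy are regarded as Artin motives. For $a\in\Q/\Z$, $\cL_a$ is the Kummer motive of $y^a$ on $\Gm$. The class of the affine line is $\LL$; it is invertible.

\subsection{The ring}
We combine two familiar devices: exponentials as in \cite{CL}, and the quotient by negligible objects as in \cite{GL}. Equip $\DM(T\times\Ga)$ with the convolution $M*M'=\mathrm{mult}_!(M\boxtimes M')$. Regard motives on $T$ as supported on $T\times\{0\}$, and write $\delta_h$ for the skyscraper at $h\in T(\Qb)$.

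\begin{definition}
For a cocharacter $A$, possibly zero, and $a\in\Q/\Z$, put
\[
G(A,a)=\bigl(y\mapsto(y^A,y)\bigr)_!\,\cL_a,\qquad
\cK(A,a)=\bigl(y\mapsto(y^A,0)\bigr)_!\,\cL_a .
\]
Let $\cN_0$ consist of the pull-backs by $\pr\colon T\times\Ga\to T$. Let $\cN$ be the thick subcategory generated by $\cN_0$ and the objects $\cK(A,a)*M$ with $A\ne0$. Both are ideals for convolution. The ring $\cR$ is the quotient of $K_0(\DM(T\times\Ga))$ by the classes of the objects of $\cN$. We put $g=G(0,\frac12)$.
\end{definition}

The direct image by a cocharacter $B\colon\Gm\to T$ respects convolution and $\cN_0$. We may therefore prove the next two formulas on $\Gm\times\Ga$ modulo $\cN_0$, and then push them forward.

\begin{proposition}[Reflection formula]\label{prop:refl}
In $\cR$ we have $G(0,0)=-1$ and, for $(B,a)\ne(0,0)$,
\[
G(B,a)\,G(-B,-a)=\LL\,\delta_{(-1)^B}.
\]
In particular $g^2=\LL$, and every $G(B,a)$ is a unit.
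\end{proposition}

\begin{proof}
The first equality comes from $\Ga=\Gm\sqcup\{0\}$. The object $G(1,a)*G(-1,-a)$ is the direct image of $\cL_a(u)$ by $(u,z)\mapsto(u,z(1+u))$, where $u,z\in\Gm$. Allowing $z=0$ adds $\cK(1,a)$. The locus $u\ne-1$ then gives an object of $\cN_0$, and the locus $u=-1$ gives $\LL\delta_{-1}$. It remains to note that $\cK(B,a)\in\cN$ if $B\neq 0$, and that $\cK(0,a)=0$ if $a\ne0$.
\end{proof}

We write $x\doteq x'$ if $x=\pm g^e\delta_hx'$ for some $e\in\Z$ and $h\in T(\Qb)$.

\begin{proposition}[Multiplication formula]\label{prop:mult}
For every integer $r\ge1$,
\[
\prod_{rb=a}G(B,b)\doteq G(rB,a).
\]
\end{proposition}

\begin{proof}
Take $B=1$. Tensoring with a Kummer motive on the first factor respects convolution and $\cN_0$, so we may assume $a=0$. Put
\[
F=\bigoplus_{rb=0}G(1,b)=\bigl(y\mapsto(y^r,y^r)\bigr)_!\one .
\]
We compute the symmetric convolution power $\Sym^rF$ in two ways, using the elementary symmetric functions $e_i$ as coordinates on the symmetric powers of $\Gm$.

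The object $\Sym^iG(1,b)$ is the direct image of $\cL_b(e_i)$ by $(e_i,e_1)$. For $i\ge2$ it lies in $\cN_0$, since $e_1$ is a free coordinate. Hence $\Sym^rF$ has class $\prod_bG(1,b)$.

On the other hand, $\Sym^rF$ is the direct image of $\one$ by $(e_r^r,p_r)$, where $p_r$ is the $r$-th power sum. We have $p_r=\pm re_r+Q(e_1,\dots,e_{r-1})$. So $\Sym^rF$ is the convolution of a translate of $G(r,0)$ with $(1,Q)_!\one$.

By the Girard--Waring formula, $Q$ is jointly affine in the $e_{r-i}$ with $1\le i<r/2$. The coefficient of $e_{r-i}$ is a non-zero multiple of $e_i$ plus a polynomial in $e_1,\dots,e_{i-1}$. On a stratum where one of these coefficients is invertible, $Q$ can be taken as a free coordinate, and we get an object of $\cN_0$. What remains is the locus where $e_i=0$ for all $i<r/2$. There $Q$ vanishes if $r$ is odd, and is a non-zero multiple of $e_{r/2}^2$ if $r$ is even. Thus $(1,Q)_!\one$ has class $\LL^{(r-1)/2}$ or $\LL^{(r-2)/2}g$ respectively.
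\end{proof}

\subsection{From identities to algebraic cycles}
Let $K$ be the field generated over $\Qb$ by all the roots of $l$ indeterminates $c_1,\dots,c_l$. Let $t\in T(K)$ be the image of $c=(c_j)$. Call $\lambda\in\Z^l$ \emph{admissible} if it is primitive and defines a non-zero cocharacter of $T$. Let $K_\lambda\subset K$ be generated over $\Qb$ by the $c^r$ with $r\in\Q^l$ and $r\cdot\lambda=0$. The map $\Gal_K\to\Gal_{K_\lambda}$ of absolute Galois groups is onto. An irreducible representation of $\Gal_K$ is \emph{degenerate} if it factors through $\Gal_{K_\lambda}$ for some admissible $\lambda$.

\begin{definition}
Let $P$ be a Chow motive over $K$, with $\Qb_\ell$-cohomology $H^*(P)$. Let $H^*(P)_{\le D}$ be the sum of the images of the $H^*(Y)(j)$ under all morphisms $h(Y)(j)\to P$, where $j\in\Z$ and $Y/K$ is smooth projective of dimension $\le D$. We define $\nu_D(P)$ as the number of non-degenerate Jordan--H\"older factors of $H^*(P)/H^*(P)_{\le D}$.
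\end{definition}

The function $\nu_D$ is additive on direct sums and invariant under Tate twists. We use two facts from the theory of weights \cite[\S\S4--6]{Bondarko}. First, $K_0(\DM(K))$ is the Grothendieck group of Chow motives over $K$. Second, in the thick subcategory generated by some Chow motives, every class is an integral combination of classes of summands of direct sums of these motives. So $\nu_D$ extends to $K_0(\DM(K))$, and it vanishes on each of the following:
\begin{itemize}
\item[(i)] the summands of $f_!\one$, for $f\colon Y\to\operatorname{Spec}K$ any variety of dimension $\le D$ (by resolution of singularities);
\item[(ii)] the thick subcategory generated by the motives defined over the fields $K_\lambda$, for $\lambda$ admissible.
\end{itemize}

\begin{proposition}
The formula $\nu_D(M)=\nu_D(M_{(t,0)})-\nu_D(M_{(t,1)})$, where the subscripts denote fibres, defines an additive map $\nu_D\colon\cR\to\Z$. It is invariant under multiplication by $\LL$.
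\end{proposition}

\begin{proof}
We have to show that the formula gives $0$ on $\cN$. For $z=0,1$, let $j_z$ be the inclusion of the complement of $T\times\{z\}$, and put $\Phi_zM=(\pr_*j_{z!}j_z^*M)_t$. The triangles $\Phi_zM\to(\pr_*M)_t\to M_{(t,z)}$ give
\[
\nu_D(M)=\nu_D(\Phi_1M)-\nu_D(\Phi_0M).
\]
It suffices to check that the exact functors $\Phi_z$ send the generators of $\cN$ into the category (ii). They kill $\cN_0$, by homotopy invariance.

For $A\ne0$, write $T=\Gm\times T'$ with $A$ mapping into the first factor. Then $\cK(A,a)*M$ is a sum of objects $\cL_b\boxtimes M'$ with $M'\in\DM(T'\times\Ga)$. Choose an admissible $\lambda$ mapping to a rational multiple of $A$. The image of $t$ in $T'$ is defined over $K_\lambda$, and the fibre of $\cL_b$ is trivial over $K$. Hence $\Phi_z(\cL_b\boxtimes M')$ is defined over $K_\lambda$.
\end{proof}

\begin{lemma}\label{lem:dim}
An element $x\in\cR$ satisfies $\nu_D(x)=0$ in each of the following cases:
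\begin{itemize}
\item[(a)] $x\doteq G(B_1,a_1)\cdots G(B_r,a_r)$ with $r\le D$;
\item[(b)] $x\doteq[M]$, where $M$ is a summand of $f_!\one$ and $f\colon Y\to T$ has generic fibre of dimension $\le D$.
\end{itemize}
\end{lemma}

\begin{proof}
Signs and powers of $\LL=g^2$ are irrelevant, so the unit implicit in $\doteq$ may be taken to be $\delta_h$ or $g\delta_h$. In case (a) we then have a translate of a product of $r'\le D+1$ Gauss sums. Its fibre at $(t,z)$ comes from a Kummer cover of a subvariety of the hyperplane $y_1+\dots+y_{r'}=z$, and (i) applies. In case (b), the two fibres are, in some order, $0$ and the fibre at $t$ of a translate of $M$. Again (i) applies.
\end{proof}

\section{Motives of some varieties of hypergeometric type}\label{sec:hyp}

We keep the notation of \S\ref{sec:gauss}. The results of \S\ref{sub:covers} are needed only for Theorem~B.

\subsection{Toric hypersurfaces}
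Let $B_1,\dots,B_r$ be cocharacters with sum zero, not all zero, and let $a_1,\dots,a_r\in\Q/\Z$ have sum zero. On $U=\Gm^r/\Gm$ we have the map $\tau(y)=\prod y_j^{B_j}$ to $T$ and the motive $\cL_{\mathbf a}=\bigotimes\cL_{a_j}(y_j)$. Let $H\subset U$ be the hypersurface $\sum y_j=0$.

\begin{proposition}\label{prop:toric}
In $\cR$, we have $\prod_jG(B_j,a_j)=\LL\,[(\tau|_H)_!\cL_{\mathbf a}]$.
\end{proposition}

\begin{proof}
The left side is the direct image of $\cL_{\mathbf a}$ from $\Gm^r$ by $(\tau,\sum y_j)$. Complete $\Gm^r\to U$ to a line bundle. The zero section contributes $\tau_!\cL_{\mathbf a}$. This is the convolution of the $\cK(B_j,a_j)$ for $j<r$, so it lies in $\cN$. The function $\sum y_j$ is linear on each fibre. Over $U\setminus H$ it is a coordinate, and we get an object of $\cN_0$. Over $H$ it vanishes, and we get the right side.
\end{proof}

\subsection{Link with Galois covers of the line}\label{sub:covers}
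Here $T=\Gm$. We prove a motivic form, for finite monodromy, of the determinant formula of Loeser and Sabbah \cite{LS}. The rank one case follows Deligne's argument with symmetric powers \cite{DeligneLetter}.

\begin{lemma}\label{lem:rank1}
Let $C$ be a smooth projective connected curve of genus $\gamma$, let $\pi$ be a non-constant rational function on $C$, and let $S\subset C$ be a finite set containing its zeros and poles. Let $\cL$ be a rank one local system of finite order on $C\setminus S$, isomorphic near $P\in S$ to $\cL_{a_P}$ in a local coordinate. Put $F=\pi_!\cL$ and $N=2\gamma-2+|S|$. Then $\Sym^iF\in\cN$ for $i>N$, and
\[
[\Sym^NF]\doteq\prod_{P\in S}G(\ord_P\pi,a_P).
\]
\end{lemma}

\begin{proof}
Let $J=\bigsqcup J^i$ classify the line bundles $\mathcal M$ on $C$ with a trivialisation $e$ along $S$. By \cite[Ch.~V--VI]{Serre}, $\pi$ extends to a homomorphism $J\to\Gm$, and $\cL$ to a multiplicative local system on $J$. The object $\Sym^iF$ is the direct image of the pull-back of this local system along
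\[
\Sym^i(C\setminus S)\longrightarrow J^i\xrightarrow{\ \pi\ }\Gm .
\]
The fibre of the first map over $(\mathcal M,e)$ is the affine space of sections of $\mathcal M$ that restrict to $e$.

The group $J^0$ contains the torus $\Gm^S/\Gm$. When a point of $C\setminus S$ tends to $P$, the $P$-component of its trivialisation vanishes to first order. So on this torus $\pi=\prod y_P^{\ord_P\pi}$ and $\cL=\bigotimes\cL_{a_P}(y_P)$. Choose a cocharacter of the torus on which $\pi$ has degree $r\ne0$. If $J'\subset J^i$ is a subvariety stable under the torus, then $\Gm\times(J'\cap\pi^{-1}(1))\to J'$ is a finite \'etale cover. Hence the direct image of $\cL$ from $J'$ is a summand of an object $\cK(r,a)*M$, and lies in $\cN$.

For $i>N$ we have $H^1(\mathcal M(-S))=0$. The symmetric power is then an affine bundle over $J^i$, which proves the first assertion.

For $i=N$ the same holds away from the locus $\mathcal M=\omega_C(S)$, so only that locus contributes. It is a copy of $\Gm^S/\Gm$, with the residues of $e$ as coordinates. The fibre over a point is an affine space of dimension $\gamma$ if the residues have sum zero, and is empty otherwise. We conclude by Proposition~\ref{prop:toric}.
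\end{proof}

Now let $\pi\colon C\to\PP^1$ be a Galois cover with group $\mathfrak G$. For a representation $\rho$ of $\mathfrak G$, let $F_\rho$ be the restriction to $\Gm$ of $(\pi_*\one\otimes\rho)^{\mathfrak G}$. In a punctured neighbourhood of $x\in\PP^1$ it is a sum of local systems $\cL_a$ in a local coordinate. Let $\Sigma_x$ be the multiset of these \emph{exponents} $a$. Let $\Sigma$ be the multiset of all the non-zero exponents at the points of $\Gm$, and put $N(\rho)=|\Sigma|$.

\begin{theorem}\label{thm:det}
We have
\[
[\Sym^{N(\rho)}F_\rho]\doteq\prod_{a\in\Sigma_0}G(1,a)\prod_{a\in\Sigma_\infty}G(-1,a)\prod_{a\in\Sigma}G(0,a).
\]
\end{theorem}

\begin{proof}
Denote the right side by $\epsilon(\rho)$, and put $Z_\rho(z)=\sum_i[\Sym^iF_\rho]z^i$. Both $\epsilon$ and $Z$ turn direct sums into products, and $N$ is additive. If $\rho$ is irreducible, then $F_\rho$ is a summand of $\pi_*\one$. By Lemma~\ref{lem:rank1} and the thickness of $\cN$, the series $Z_\rho$ is therefore a polynomial for every $\rho$.

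Suppose that $\rho$ is induced from a character of a subgroup $\mathfrak H$. Then $F_\rho$ has the form considered in Lemma~\ref{lem:rank1}, for the curve $C/\mathfrak H$. The integer $N$ of that lemma equals $N(\rho)$, as both equal $-\chi_c(\Gm,F_\rho)$. A point $P$ above $x$ with ramification index $r$ contributes to $\Sigma_x$ the solutions $b$ of $rb=a_P$. By Proposition~\ref{prop:mult}, $Z_\rho$ thus has degree $N(\rho)$ and leading coefficient $\doteq\epsilon(\rho)$. This coefficient is a unit.

In general, Brauer's theorem gives $\rho\oplus\rho'\simeq\rho''$, where $\rho'$ and $\rho''$ are sums of such induced representations. It remains to compare degrees and leading coefficients in the identity of polynomials $Z_\rho Z_{\rho'}=Z_{\rho''}$.
\end{proof}

\section{Motives of the monomial deformations}\label{sec:X}

In this section all the coefficients vary: $X_c$ is the hypersurface $f=\sum c_jx^{m_j}=0$. For $c\in\Gm^l$, rescaling the variables turns it into some $X_\psi$.

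The characters of $T$ are the relations $\sum r_jm_j=0$ with $r\in\Z^l$. Let $A_j$ be the cocharacter $r\mapsto r_j$. Then $\sum A_j=0$, and our assumption on the monomials means that \emph{no $A_j$ is zero}.

Write $|s|=\sum s_i$. A character of $\Gamma$ is given by an $s\in\Z^n$ with $d\mid|s|$, taken modulo the span of the $m_j$. We put $a_j=s_j/d$ for $j\le n$ and $a_j=0$ for $j>n$. Thus $s=\sum a_jm_j$ and $\sum a_j\in\Z$. We assume throughout this section that $V_s\ne0$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:irr}
The local system $V_s$, on the locus of $c$ for which $X_c$ is smooth, is irreducible. No admissible one-parameter subgroup $\lambda$ preserves its isomorphism class at the generic point. As a representation of $\Gal_K$, it has no degenerate Jordan--H\"older factor.
\end{lemma}

\begin{proof}
The map $\varphi=(x^{m_j})\colon\PP^{n-1}\to\PP^{l-1}$ is finite, and on the torus it is a $\Gamma$-torsor over its image. So the $s$-part $\mathcal P$ of $\varphi_*\C[n-1]$ is a simple perverse sheaf with support $\varphi(\PP^{n-1})$. The Radon transform is an equivalence between the categories of perverse sheaves modulo constant ones on $\PP^{l-1}$ and on its dual \cite[\S5]{Brylinski}. The transform of $\mathcal P$ therefore has exactly one non-constant constituent. On the smooth locus, this transform is given by $H^{n-2}(X_c)_s$.

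The total space of the family is a projective bundle over $\PP^{n-1}$. By semisimplicity and the global invariant cycle theorem, $V_s$ has no constant constituent. So $V_s$ is irreducible, and it determines $\mathcal P$. The transform is equivariant, so a diagonal matrix preserving $V_s$ preserves the support of $\mathcal P$. Such a matrix has trivial image in $T$. This proves the first two assertions, and the same argument applies $\ell$-adically.

For $\lambda$ admissible, write $\Qb(c)=F(u)$, where $F$ is the field of $\lambda$-invariants and $u$ is a monomial of weight $1$. The kernel of $\Gal_K\to\Gal_{K_\lambda}$ is the absolute Galois group of $\overline F(u^{1/\infty})$. It is normal in $\Gal_{F(u)}$, with quotient $\Gal_F\times\widehat\Z$. If it acted trivially on one factor of $V_s$, it would act trivially on $V_s$, by Clifford's theorem. Then $V_s$ would be a representation of $\Gal_F$ twisted by a character of $\widehat\Z$. It would be preserved by $\lambda$, which we have excluded.
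\end{proof}

\subsection{Formula for the class of $V_s$}

\begin{proposition}\label{prop:class}
Put $x_s=\prod_{j=1}^lG(A_j,a_j)$. If $\nu_D(x_s)=0$, then $V_s$ comes from dimension $\le D$ for all $\psi$ in a dense Zariski open set.
\end{proposition}

\begin{proof}
Consider $X=X_c$ over $K$, and let $X^\circ$ be its intersection with the torus. In the notation of Proposition~\ref{prop:toric}, the map $y_j=c_jx^{m_j}$ makes $X^\circ$ a $\Gamma$-torsor over $H\cap\tau^{-1}(t)$. Since $K$ contains the roots of the $c_j$, the $s$-part of the direct image of $\one$ is $\cL_{\mathbf a}$.

Each coordinate stratum of $X\setminus X^\circ$ lies in some hyperplane $x_i=0$, so its equation does not involve $c_i$. It is thus defined over $K_\lambda$, where $\lambda$ is the $i$-th basis vector. This vector is admissible because $A_i\ne0$. Hence $\nu_D(h(X)_s)=\nu_D(x_s)=0$.

So all the factors of $H^*(X)_s/(H^*(X)_s)_{\le D}$ are degenerate. By Lemma~\ref{lem:irr}, $V_s$ maps to zero in this quotient. Finitely many varieties and cycles over $K$ account for this. We spread them out over an open subset of a finite cover of $\Gm^l$, and compare \'etale and Betti cohomology.
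\end{proof}

\subsection{A consequence of small level}
We write $\saw y=\{y\}-\frac12$, where $\{y\}$ is the fractional part.

\begin{lemma}\label{lem:level}
If $m\in\Z^n$ has positive coordinates and defines the character $s$, then $w(s)\ge n-2|m|/d$.
\end{lemma}

\begin{proof}
Let $\omega_m$ be the residue of $x^m\Omega/(x_1\cdots x_nf^{|m|/d})$, where $\Omega$ is the standard form on $\PP^{n-1}$. By Griffiths \cite{Griffiths}, these classes span $V_s$, and $\omega_m\in F^{n-1-|m|/d}$. It suffices to show that none of them vanishes at the generic point.

The Gauss--Manin derivative $\partial_j\omega_m$ with respect to $c_j$ is a non-zero multiple of $\omega_{m+m_j}$. Suppose $\omega_m=0$, and choose $\omega_{m'}\ne0$. Since $m-m'$ lies in the span of the $m_j$, some $m''$ is obtained from both $m$ and $m'$ by adding vectors $m_j$. Then $\omega_{m''}=0$. On the way from $m'$ to $m''$ we find a non-zero section killed by some $\partial_j$.

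The sections killed by this $\partial_j$ span a subconnection, which is all of $V_s$ by irreducibility. In a basis of such sections, the connection does not involve $c_j$. So $V_s$ is preserved by the rescalings of $c_j$. As $A_j\ne0$, this contradicts Lemma~\ref{lem:irr}.
\end{proof}

\begin{proposition}\label{prop:zigzag}
For $u$ prime to $d$ and almost every $r\in\R^l$ with $\sum r_jm_j=0$,
\[
\Bigl|\sum_{j=1}^l\saw{r_j+ua_j}\Bigr|\le\frac{w(s)+k}{2}.
\]
\end{proposition}

\begin{proof}
For almost every $r$, no $r_j+ua_j$ is an integer. Then
\[
m=\sum\{r_j+ua_j\}m_j=us-\sum\lfloor r_j+ua_j\rfloor m_j
\]
has positive integer coordinates and defines the character $us$. If $Z$ is the sum to be estimated, then $|m|/d=Z+l/2$. Since $w(us)=w(s)$, Lemma~\ref{lem:level} gives $w(s)\ge-2Z-k$. Replacing $(r,u)$ by $(-r,-u)$ changes the sign of $Z$.
\end{proof}

\section{Link between the level and the number of Gauss sums}\label{sec:link}

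Throughout this section $\mu\colon\Q/\Z\to\Z$ denotes a function with finite support. Its \emph{length} $\len\mu$ is the least number of terms in an expression $\mu=\sum\pm1_C$, where the $C$ are cosets of finite subgroups. By Propositions~\ref{prop:refl} and~\ref{prop:mult},
\begin{equation}\label{eq:short}
\prod_bG(B,b)^{\mu(b)}\ \doteq\ \text{a product of $\len\mu$ elements $G(A,a)$}.
\end{equation}
We shall bound the length by a mean square. This idea appears in \cite{BB} when the cosets are subgroups, and in Loxton's work \cite{Loxton} on sums of roots of unity. In contrast with \cite{BB}, the expression of $\mu$ is far from unique, and a good one has to be constructed.

\subsection{A quadratic form}
Put $\hat\mu(m)=\sum_b\mu(b)e^{2\pi imb}$ and $Z_{\mu,u}(y)=\sum_b\mu(b)\saw{y+ub}$. Let $\langle\,\cdot\,\rangle$ denote the average over the units $u$ modulo a sufficiently divisible integer. We define
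\begin{equation}\label{eq:E}
E(\mu)=12\Bigl\langle\int_0^1Z_{\mu,u}(y)^2\,dy\Bigr\rangle
=\frac6{\pi^2}\sum_{m\ge1}\frac{\langle|\hat\mu(um)|^2\rangle}{m^2},
\end{equation}
where the second equality is Parseval's. Every coset satisfies $E(1_C)=1$.

\begin{lemma}\label{lem:min}
If $\mu\ne0$, then $E(\mu)\ge6/\pi^2$.
\end{lemma}

\begin{proof}
Let $m\ge1$ be minimal with $\hat\mu(m)\ne0$. Then $-\hat\mu(m)/m$ is the coefficient of $z^m$ in $\prod_b(1-e^{2\pi ib}z)^{\mu(b)}$, so it is an algebraic integer. The mean square of the absolute values of its conjugates is therefore at least $1$.
\end{proof}

Fix a prime $p$. Let $\Lambda$ be the group of those $\mu$ supported on elements of order prime to $p$, and give $\Lambda\otimes\R$ the Euclidean norm $|v|^2=E(v)$. Any $\mu$ can be viewed as a finitely supported function $f\colon\Q_p/\Z_p\to\Lambda$.

The cosets $C$ of the finite subgroups of $\Q_p/\Z_p$ form a tree. Each $C$ is one of the $p$ children of a coset $C^+$ of order $p|C|$. Let $f_C$ be the mean of $f$ on $C$, and put $\Delta_C=f_C-f_{C^+}$.

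\begin{lemma}\label{lem:tree}
We have $E(f)=(1+1/p)\sum_C|\Delta_C|^2$ and $E(1_C\otimes v)=E(v)$.
\end{lemma}

\begin{proof}
Separating the power of $p$ in $m$ in \eqref{eq:E} gives
\[
E(f)=(1-p^{-2})\sum_{e\ge0}p^{-2e}\langle|\hat f(up^e)|^2\rangle,
\]
where $\hat f$ is the vector-valued Fourier transform on $\Z_p$. The second formula follows at once. The function equal to $\Delta_C$ on each coset $C$ of order $p^e$ has Fourier transform $\hat f\cdot1_{p^e\Z_p^\times}$. By Plancherel's formula,
\[
p^e\sum_{|C|=p^e}|\Delta_C|^2=p^{-e}(1-1/p)\langle|\hat f(up^e)|^2\rangle ,
\]
which gives the first formula.
\end{proof}

\subsection{Removing one prime}

\begin{proposition}\label{prop:one}
Let $1<\theta\le2$. There is a constant $\kappa$, depending only on $\theta$, such that every $f$ is a finite sum $\sum_C1_C\otimes v_C$ with $v_C\in\Lambda$ and
\[
\sum_CE(v_C)^\theta\le(1+\kappa/p)\,E(f)^\theta .
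\]
If $p\ge\kappa E(f)$, the factor $1+\kappa/p$ can be omitted. Each $v_C$ is a difference of two values of $f$.
\end{proposition}

\begin{proof}
Assume $f\ne0$. Among the values taken by $f$ on $C$, let $n_C$ be one nearest to $f_C$. Then $n_C=0$ if $C$ misses the support of $f$ or is large enough. Put $v_C=n_C-n_{C^+}$. By telescoping, $f=\sum1_C\otimes v_C$.

Let $S=\sum|\Delta_C|^2\le E(f)$. Choose $C_0$ with $|\Delta_{C_0}|$ maximal, and define $y\in[0,1]$ by $|\Delta_{C_0}|^2=(1-y)S$.

\emph{The rounding errors.} Put $r_C=|n_C-f_C|$. It vanishes when $C$ is a point. For any other coset $P$, choose $p-1$ children of $P$ that do not contain $C_0$. Then $r_P^2$ is at most the mean of $|f-f_P|^2$ on their union. The differences $\Delta$ at distinct depths of the tree are orthogonal, so
\[
r_P^2\le\frac p{p-1}\sum_{C\subsetneq P,\ C\ne C_0}\frac{|C|}{|P|}\,|\Delta_C|^2 .
\]
Summing over $P$ gives $\sum r_P^2\le pyS/(p-1)^2\le4yS/p$. The errors $e_C=v_C-\Delta_C$ satisfy $|e_C|^2\le2(r_C^2+r_{C^+}^2)$. Hence
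\begin{equation}\label{eq:err}
|e_C|^2\le8yS/p,\qquad\sum_C|e_C|^2\le12yS.
\end{equation}

\emph{Large primes.} For $C\ne C_0$ we have $|\Delta_C|^2\le S/2$. By Minkowski's inequality and \eqref{eq:err},
\[
\sum_{C\ne C_0}|v_C|^{2\theta}\le yS^\theta\Bigl[(2^{1-\theta})^{1/(2\theta)}+\bigl(12(8/p)^{\theta-1}\bigr)^{1/(2\theta)}\Bigr]^{2\theta}.
\]
There are $\eta>0$ and $p_0\ge8$, depending only on $\theta$, such that the right side is at most $(1-\eta)yS^\theta$ for $p\ge p_0$. For these $p$, the mean value theorem also gives
\[
|v_{C_0}|^{2\theta}\le S^\theta\bigl(\sqrt{1-y}+\sqrt{8y/p}\,\bigr)^{2\theta}\le S^\theta\bigl(1-y+100\sqrt{y/p}\,\bigr).
\]
Therefore
\begin{equation}\label{eq:key}
\sum_C|v_C|^{2\theta}\le S^\theta\bigl(1-\eta y+100\sqrt{y/p}\,\bigr)\le S^\theta\Bigl(1+\frac{2500}{\eta p}\Bigr).
\end{equation}

\emph{Small primes.} By \eqref{eq:err} we always have $\sum|v_C|^2\le26S$, and so $\sum|v_C|^{2\theta}\le676S^\theta$. For $\kappa$ large, this proves the first assertion when $p<p_0$.

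\emph{The case $p\ge\kappa E(f)$.} For $\kappa$ large, Lemma~\ref{lem:min} forces $p\ge p_0$. If $v_C=0$ for all $C\ne C_0$, then $E(v_{C_0})=E(f)$ by Lemma~\ref{lem:tree}, and we are done. Otherwise some $C\ne C_0$ satisfies
\[
6/\pi^2\le|v_C|^2\le2|\Delta_C|^2+2|e_C|^2\le10yE(f).
\]
Hence $yp\ge\kappa/17$. If $\kappa\ge17(100/\eta)^2$, the middle term of \eqref{eq:key} is at most $S^\theta$.
\end{proof}

\subsection{The bound on the length}

\begin{theorem}\label{thm:length}
For every $\varepsilon>0$, we have $\len\mu\ll_\varepsilon E(\mu)^{1+\varepsilon}$.
\end{theorem}

\begin{proof}
Assume $\mu\ne0$, put $E=E(\mu)$, and fix $\theta\in(1,2]$ with $\theta<1+\varepsilon$. Apply Proposition~\ref{prop:one} to $\mu$ with $p=2$, then to each of the resulting functions with $p=3$, and so on. At each stage $\mu=\sum1_C\otimes v$, where the cosets $C$ involve only the primes already treated and the functions $v$ involve only the others. Let $\sigma=\sum E(v)^\theta$.

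Just before $p$ is treated, Mertens' estimate gives $\sigma\ll_\theta E^\theta(\log p)^\kappa$. Each function $v$ then has $E(v)\ll_\theta E\sqrt p$. So $p\ge\kappa E(v)$ as soon as $p\ge cE^2$, for a suitable $c=c(\theta)$, and from then on $\sigma$ does not increase. At every stage, therefore,
\[
\sigma\ll_\theta E^\theta\log^\kappa(2+E)\ll_\varepsilon E^{1+\varepsilon}.
\]
After finitely many steps each $v$ is supported at $0$. It is then an integer, and $E(v)=v^2$. Hence $\len\mu\le\sum|v|\le\sigma$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem A (a)]
On each line spanned by some $A_j$, choose a primitive cocharacter $B$. For the $A_j$ on this line, write $A_j=e_jB$, and put
\[
\mu_B=\sum_j\sgn(e_j)\,1_{\{b\,\mid\,e_jb=a_j\}} .
\]
Almost everywhere we have $\saw{ey+a}=\sgn(e)\sum_{eb=a}\saw{y+b}$. So, for $u$ prime to all the denominators involved, the sum in Proposition~\ref{prop:zigzag} equals $\sum_BZ_{\mu_B,u}(B(r))$.

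This is a function on the compact torus of real relations modulo integral ones. Its terms are orthogonal, since they have mean zero and their Fourier coefficients are supported on distinct lines. Integrating its square and averaging over $u$, we obtain
\begin{equation}\label{eq:energy}
\sum_BE(\mu_B)\le3(w(s)+k)^2 .
\end{equation}
By Theorem~\ref{thm:length}, $D=\sum_B\len\mu_B$ satisfies $D\ll_\varepsilon(w(s)+k)^{2+\varepsilon}$.

Propositions~\ref{prop:refl} and~\ref{prop:mult} give $x_s\doteq\prod_B\prod_bG(B,b)^{\mu_B(b)}$. By \eqref{eq:short} and Lemma~\ref{lem:dim}(a), $\nu_D(x_s)=0$. We conclude by Proposition~\ref{prop:class}.
\end{proof}

Part (b) follows from part (a) and the next lemma, because the non-primitive cohomology is algebraic.

\begin{lemma}\label{lem:general}
Let $\psi$ be very general, and let $W\subset H^{n-2}(X_\psi,\Q)$ be a sub-Hodge structure of level $w$. If $W_\C$ has a non-zero projection to $V_s$, then $w(s)\le w$.
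\end{lemma}

\begin{proof}
At a very general point, the Mumford--Tate group is the generic one and contains a subgroup of finite index of the monodromy group \cite[Prop.~7.5]{DeligneK3}. So $W$ extends to a subvariation of Hodge structure over a finite Galois cover of the locus of smooth $X_c$.

The projection of $W_\C$ to $V_s$ is a non-zero complex subvariation whose Hodge types all occur in $W$. Its translates by the covering group have the same types, and they span $V_s$ by Lemma~\ref{lem:irr}. So every type of $V_s$ occurs in $W$. Since $W$ is rational, the same holds for the conjugates of $V_s$.
\end{proof}

\section{Examples}\label{sec:ex}

We now take the Dwork family. Here $T=\Gm$ and $(A_j)=(1,\dots,1,-n)$. Let $\mu_s(b/n)+1$ be the number of $i$ with $s_i\equiv b\bmod n$, and let $\mu_s$ vanish outside $\frac1n\Z/\Z$. Then
\[
x_s\doteq\prod_{b \bmod n}G(1,b/n)^{\mu_s(b/n)}.
\]

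\begin{example}[$n$ prime]\label{ex:prime}
Since $\mu_s$ has sum zero, Lemma~\ref{lem:tree} gives $E(\mu_s)=(1+1/n)\sum_b\mu_s(b/n)^2\ge\len\mu_s$. By \eqref{eq:energy}, $V_s$ comes from dimension $\le3(w(s)+1)^2$.

Take $n\ge5$ and $s_i=i^2$, so that $\mu_s$ is the Legendre symbol. A coset meets $\frac1n\Z/\Z$ in nothing, in one point or in the whole group. It follows that $\len\mu_s=n-1$. On the other hand, $\sup|Z_{\mu_s,u}|\ll\sqrt n\log n$ by the P\'olya--Vinogradov inequality. So Theorem~\ref{thm:length} is sharp up to $\varepsilon$, and using the supremum in place of the mean square would not lower the exponent $2$.
\end{example}

\begin{example}[$n=7$; proof of Theorem B]
By Lemma~\ref{lem:general}, it suffices to show that each non-zero $V_s$ comes from dimension $\le w(s)$. This property is preserved by Galois conjugation and by permuting the variables. The weight is odd, so $w(s)\ge1$.

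For $s=(1,\dots,1)$, Lemma~\ref{lem:level} gives $w(s)=5=\dim X_\psi$. For $s=(0,1,\dots,6)$ we have $x_s\doteq1$, so $\nu_0(x_s)=0$. The remaining characters form ten classes, listed in \cite[\S6]{Goutet}. For each of them
\[
x_s\doteq\prod_\alpha G(1,\alpha/7)\prod_\beta G(-1,-\beta/7),
\]
with $\alpha$ and $\beta$ as in the following table.
\[
\begin{array}{cccc}
s&\alpha&\beta&D\\ \hline
(0,0,0,1,2,5,6)&0,0&3,4&1\\
(0,0,1,1,3,4,5)&0,1&2,6&1\\
(0,0,1,1,2,4,6)&0,1&3,5&1\\ \hline
(1,1,1,1,2,3,5)&1,1,1&0,4,6&3\\
(1,1,1,2,2,3,4)&1,1,2&0,5,6&3\\
(1,2,2,2,2,2,3)&2,2\mid2,2&0,4\mid5,6&3\\
(1,1,1,1,2,2,6)&1,1\mid1,2&4,5\mid0,3&3\\
(1,1,1,2,2,2,5)&1,1\mid2,2&3,6\mid0,4&3\\
(1,1,2,2,2,3,3)&2,2\mid1,3&0,4\mid5,6&3\\ \hline
(0,1,1,2,2,4,4)&1,2,4&3,5,6&1
\end{array}
\]
In the rows with $D=3$, the vector $s$ has positive coordinates and $|s|=14$, so $w(s)\ge3$ by Lemma~\ref{lem:level}. Thus $D\le w(s)$ in every row. By Proposition~\ref{prop:class}, it remains to prove $\nu_D(x_s)=0$.

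Each block of the table, delimited by the bar when there is one, satisfies $\sum\alpha\equiv\sum\beta\bmod7$. So Proposition~\ref{prop:toric} applies to it. A block with four Gauss sums gives a family of curves over $\Gm$. A block with six gives a family of threefolds, and so does the convolution of two families of curves. Lemma~\ref{lem:dim}(b) now settles the first nine rows.

For the last row this only gives a threefold, as in \cite{Goutet}, and we use Theorem~\ref{thm:det} instead. We have
\[
x_s\doteq\prod_{b\in\{1,2,4\}}G(1,b/7)\,G(-1,b/7).
\]
The elements
\[
\sigma_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma_\infty=\begin{pmatrix}1&0\\-2&1\end{pmatrix}
\]
generate $\mathfrak G=\mathrm{PSL}_2(\mathbb F_7)$. Their product has trace $0$, so it is an involution. They define a $\mathfrak G$-cover $\pi\colon C\to\PP^1$ of genus $19$, with ramification indices $7,2,7$ above $0,1,\infty$.

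Let $\rho$ be the three-dimensional representation of $\mathfrak G$ whose exponents at $0$ are $\frac17,\frac27,\frac47$. Its exponents at $\infty$ are the same, because $\sigma_\infty$ is conjugate to $\sigma_0^2$. An involution has eigenvalues $1,-1,-1$ in $\rho$, so $\Sigma=\{\frac12,\frac12\}$. Theorem~\ref{thm:det} gives
\[
x_s\doteq[\Sym^2F_\rho].
\]
The object $\Sym^2F_\rho$ is a summand of the motive of the family of curves
\[
\{(P,Q)\in\pi^{-1}(\Gm)^2\mid\pi(P)\pi(Q)=t\}.
\]
By Lemma~\ref{lem:dim}(b), $\nu_1(x_s)=0$. This proves Theorem~B.\qed
\end{example}

\end{document}
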